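\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Traces for ultra-parabolic transport equations]{Traces for ultra-parabolic transport equations: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksi\'c and Mitrovi\'c stated that, under traceability conditions, the velocity averages of a bounded solution to
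$$
\pa_t h+\Div_x(F(t,x,\la)h)=\sum_{i,j=1}^k\pa^2_{x_ix_j}(b_{ij}(t,x,\la)h)+\pa_\la\gamma,\qquad x\in\R^d,
$$
converge strongly as $t\to0$ outside a null set of times. We show that this is true for $k=d$ and false for every $k<d$. For all $k$, we prove it for kinetic functions, and so obtain in full their theorem on strong traces of entropy solutions. For general solutions we prove a time-averaged version, under an additional condition which cannot be dropped. Both proofs rest on one estimate, derived from Duhamel's formula and Plancherel's theorem. They use no blow-up, no H-measures and no compactness theorem for velocity averages.
\end{abstract}

\maketitle

\section{Introduction}

We study the averages $\av h_\rho=\int h(t,x,\la)\rho(\la)\,d\la$ near $t=0$, for bounded weak solutions $h$ of
\begin{equation}\label{eq}
Lh:=\pa_t h+\Div_x(Fh)-\sum_{i,j=1}^k\pa^2_{x_ix_j}(b_{ij}h)=\pa_\la\gamma
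\quad\text{in }(0,\infty)\times\R^d\times\R .
\end{equation}
Here $0\le k\le d$. We write $x=(x',x'')\in\R^k\times\R^{d-k}$, and split other vectors and derivatives in the same way. Our assumptions are:
\begin{itemize}
\item $F$ and $b=[b_{ij}]$ are continuous on $[0,\infty)\times\R^d\times\R$;
\item $b$ is symmetric and $b(t,x,\la)\xi'\cdot\xi'\ge c(\la)|\xi'|^2$, with $c$ continuous and positive almost everywhere;
\item $\gamma$ is a measure of finite variation on bounded subsets of $(0,\infty)\times\R^d\times\R$.
\end{itemize}
This includes the setting of Aleksi\'c and Mitrovi\'c \cite{AM}, who use continuity of the coefficients and finiteness of $\gamma$ up to $t=0$ tacitly. They also require $C^1$ coefficients, bounded support of $h$ in $\la$, and some regularity of $h$ in $x'$.

\begin{definition}\label{def:trace}
The function $h$ has an \emph{averaged trace} $h_0\in L^\infty(\R^{d+1})$ if, for some set $E\subset(0,\infty)$ of full measure,
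\begin{equation}\label{full}
\lim_{E\ni t\to0}\int_K|\av{h(t)-h_0}_\rho|\,dx=0
\end{equation}
for all $\rho\in C^1_c(\R)$ and all compact $K$. It has a \emph{mean trace} $h_0$ if, for all such $\rho$ and $K$,
\begin{equation}\label{mean}
\lim_{T\to0}\frac1T\int_0^T\!\!\int_K|\av{h(t)-h_0}_\rho|\,dx\,dt=0 .
\end{equation}
\end{definition}

The main theorem of \cite{AM} (Theorem 10, extended in Theorem 13; we use the arXiv numbering) asserts that every solution has an averaged trace if the coefficients are \emph{traceable}. This means that, near almost every point, either the symbol of $L$ is non-degenerate or a change of variables turns $F''$ into a function $p(\la)$.

\emph{That statement is false, so we cannot prove it as printed.} Example \ref{ex1} gives, for every $k<d$, a smooth counterexample satisfying all the hypotheses of \cite{AM}. We prove the following instead.
\begin{itemize}
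\item The statement holds for kinetic functions (Theorems \ref{main} and \ref{weak}). In particular, the strong trace theorem for quasi-solutions of nonlinear equations \cite[Theorem 18]{AM} holds at full strength (Theorem \ref{quasi}).
\item An arbitrary solution has a mean trace, provided that in the second alternative of traceability the sets $\{\la:\tau+p(\la)\cdot\xi''=0\}$ have null boundaries (Theorems \ref{main} and \ref{weak}). Then \eqref{full} holds with $E$ of density one at $t=0$. The proviso is necessary (Example \ref{ex2}).
\item For $k=d$ the statement holds as printed (Proposition \ref{parab}).
\end{itemize}

Strong traces for multidimensional conservation laws were obtained by Vasseur \cite{V} for non-degenerate fluxes, and by Panov \cite{P1,P2} without non-degeneracy. Their method is to blow up the solution at almost every boundary point, show that the rescaled measures vanish, apply a compactness theorem, and identify the limit. Panov handles degeneracy by slicing the equation and using induction on the dimension. The paper \cite{AM} follows this scheme, with compactness taken from the H-measure theory of \cite{LM}. The closest later work is that of Erceg and Mitrovi\'c \cite{EM} on homogeneous degenerate parabolic equations. It uses the same scheme, as does the recent paper \cite{EKKM}. For rough fluxes under non-degeneracy conditions, see \cite{EMM}.

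We replace the scheme by one inequality, Proposition \ref{key}, proved in the original variables. We freeze the coefficients and add the same small viscosity to both sides of the equation. The viscosity is of second order in $x'$ and of first order in those directions in which $F''$ varies. The resulting kernel is positive, so the measure contributes only its mass in the strip $0<t<T$, which tends to zero. The rest is estimated in $L^2$. The same inequality gives the theorem of \cite{EM} in a few lines (Theorem \ref{EMthm}).

Several ingredients are borrowed. The use of Plancherel's theorem with the Cauchy--Schwarz inequality in $\la$ comes from \cite{GLPS}. Adding a damping term to both sides is a standard device in velocity averaging \cite{BD,GSR,JV}. The passage from weak to strong convergence of kinetic functions is taken from \cite{V}. Working on a dense family of intervals is an idea of \cite{P1}, also used in \cite{EM}, and our choice of an interval of minimal dimension is what remains of Panov's induction. None of the results of these papers is used in the proofs.

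Section 2 contains the basic estimate. Section 3 treats $F''=p(\la)$, Section 4 traceable coefficients, and Section 5 nonlinear equations. Section 6 contains the counterexamples and the case $k=d$.

\section{Auxiliary results}

All our questions are local. We work on a \emph{box} $(0,T_0)\times U\times I$, with $U\subset\R^d$ bounded and open and $I$ a bounded open interval. In this section we only assume that $F$ and $b$ are continuous on the closure of the box, and that $b$ is symmetric and nonnegative. Functions on subsets of $I$ are extended by zero.

Let $h$ be bounded. Call $\rho\in L^1(I)$ \emph{admissible} if
\begin{equation}\label{adm}
\mu_\rho:=\pa_t\av h_\rho+\Div\av{Fh}_\rho-\nabla'^2:\av{bh}_\rho
\end{equation}
is a finite measure on $(0,T_0)\times U$. Call $h$ a \emph{generalized solution} if, for every open interval $J\subset I$, the admissible elements of $L^1(J)$ are dense in $L^1(J)$. A bounded weak solution of \eqref{eq} is a generalized solution, since every $\rho\in C^1_c(I)$ is admissible. In Sections 2--4, $h$ denotes a generalized solution.

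\begin{lemma}\label{wt}
There are $h_0\in L^\infty(U\times I)$ and a set $E$ of full measure such that $h(t)\rightharpoonup h_0$ weakly-$\star$ as $E\ni t\to0$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(U)$ and admissible $\rho$, the derivative of $t\mapsto\int\phi\av h_\rho\,dx$ is a finite measure. So this function has a limit at $0$ outside a null set. Countably many products $\phi\rho$ span a dense subspace of $L^1(U\times I)$, and $h$ is bounded.
\end{proof}

For measurable $V\subset U$ and $\rho\in L^1(I)$, define the \emph{defect}
$$
D_V(\rho)=\limsup_{T\to0}\frac1T\int_0^T\!\!\int_V|\av{h-h_0}_\rho|\,dx\,dt .
$$
It is a seminorm in $\rho$, it is monotone and subadditive in $V$, and
\begin{equation}\label{triv}
D_V(\rho)\le2\|h\|_\infty|V|\,\|\rho\|_1 .
\end{equation}
A mean trace must equal the weak trace $h_0$, so it exists exactly when the defects vanish.

\subsection{The basic estimate}
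For $\zeta=(\tau,\xi',\xi'')$, the symbol of $L$ at $(0,y,\la)$ is
$$
\ell(y,\la;\zeta)=i\big(\tau+F''(0,y,\la)\cdot\xi''\big)+b(0,y,\la)\xi'\cdot\xi' .
$$

\begin{proposition}\label{key}
Let $W\subset\R^{d-k}$ be a subspace containing the difference of any two values of $F''$ on the box. Let $\|\rho\|_1=1$, and suppose that for a.e.\ $y\in U$
\begin{equation}\label{kappa}
\int_{\{\la:\ \ell(y,\la;\zeta)=0\}}|\rho|\,d\la\le\kappa
\quad\text{for all nonzero }\zeta\in\R\times\R^k\times W .
\end{equation}
Then $D_U(\rho)\le\sqrt\kappa\,|U|\,\|h\|_\infty$.
\end{proposition}

\begin{proof}
Assume $\|h\|_\infty=1$. Fix $y$ satisfying \eqref{kappa} and omit it from $\ell$. Let $\Pi$ be the orthogonal projection onto $W$. For $\delta>0$ put
$$
q(\xi)=|\xi'|^2+|\Pi\xi''|,\qquad
\kappa_\delta=\sup_{\zeta\in\Sigma}\int\frac{\delta^2\,|\rho(\la)|}{\delta^2+|\ell(\la;\zeta)|^2}\,d\la,
$$
where $\Sigma=\{\zeta:\xi''\in W,\ q(\xi)=1\}$ and $\sup\emptyset=0$. Then
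\begin{equation}\label{kd}
\limsup_{\delta\to0}\kappa_\delta\le\kappa .
\end{equation}
Indeed, let $\delta_n\to0$ and $\zeta_n\in\Sigma$. Along a subsequence, either $|\tau_n|\to\infty$ or $\zeta_n\to\zeta\in\Sigma$. The integrands are bounded by $|\rho|$. They tend to zero everywhere in the first case, and outside $\{\ell(\cdot\,;\zeta)=0\}$ in the second.

\smallskip
\noindent\emph{Step 1: freezing the coefficients.}
Fix $\delta$. Divide $I$ into finitely many short intervals $J_j$, choose $\la_j\in J_j$, and put $a_j=F''(0,y,\la_j)$, $b_j=b(0,y,\la_j)$, $\ell_j=\ell(\la_j;\cdot)$. By continuity we can do this so that
$$
|F''-a_j|\le\delta^2,\qquad|b-b_j|\le\delta^2\qquad\text{on }[0,T]\times V\times J_j
$$
for all small $T$ and all small balls $V\subset U$ centred at $y$. (Matrices carry the Euclidean norm.) Put $m_j=\int_{J_j}|\rho|$, so that $\sum m_j=1$, and discard the indices with $m_j=0$. Choose admissible $\rho_j\in L^1(J_j)$ with $\|\rho_j\|_1\le m_j$ and $\|\rho-\sum\rho_j\|_1\le\delta$.

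Take $\varphi\in C_c^\infty(V)$ with $0\le\varphi\le1$, and set $v_j=\varphi\av h_{\rho_j}$, $v_j^0=\varphi\av{h_0}_{\rho_j}$. Multiplying \eqref{adm} by $\varphi$ gives
\begin{equation}\label{frozen}
(1+\pa_t+a_j\cdot\nabla''-b_j:\nabla'^2)v_j=\nu_j+\Div'R_j+\Div''G_j+\nabla'^2:H_j,
\end{equation}
where
\begin{align*}
\nu_j&=\varphi\mu_{\rho_j}+v_j+\nabla\varphi\cdot\av{Fh}_{\rho_j}+\nabla'^2\varphi:\av{bh}_{\rho_j},
&G_j&=\varphi\av{(a_j-F'')h}_{\rho_j},\\
R_j&=-\varphi\av{F'h}_{\rho_j}-2\av{bh}_{\rho_j}\nabla'\varphi,
&H_j&=\varphi\av{(b-b_j)h}_{\rho_j}.
\end{align*}
Thus $\nu_j$ is a finite measure, $R_j$ is bounded, $G_j$ takes values in $W$, and
\begin{equation}\label{sizes}
|v_j|\le m_j,\qquad|G_j|+|H_j|\le2\delta^2m_j\qquad\text{for }t<T.
\end{equation}

\smallskip
\noindent\emph{Step 2: Duhamel's formula.}
Restrict $v_j,\nu_j,R_j,G_j,H_j$ to $0<t<T$ and extend them by zero. For a.e.\ $T$, this only adds to \eqref{frozen} the jumps $v_j^0$ at $t=0$ and $-v_j(T)$ at $t=T$. Such $T$ suffice for computing the defect, since the mean in its definition is continuous in $T$. Take the Fourier transform in $(t,x)$ and add $\delta q\hat v_j$ to both sides. We get
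\begin{equation}\label{split}
\hat v_j=\frac{\widehat{v_j^0}-e^{-i\tau T}\widehat{v_j(T)}+\hat\nu_j+i\xi'\cdot\hat R_j}{1+\ell_j+\delta q}+\hat w_j,
\qquad
\hat w_j:=\frac{\delta q\,\hat v_j+i\xi''\cdot\hat G_j-\hat H_j\xi'\cdot\xi'}{1+\ell_j+\delta q}.
\end{equation}
The function $(1+\ell_j+\delta q)^{-1}$ is the Fourier transform of the measure $P=\mathbf 1_{t>0}P_t(dx)\,dt$, where
$$
\hat P_t(\xi)=e^{-t}\;e^{-t(b_j\xi'\cdot\xi'+\delta|\xi'|^2)}\;e^{-t(ia_j\cdot\xi''+\delta|\Pi\xi''|)} .
$$
So $e^tP_t$ is a probability measure: the product of a Gaussian in $x'$ and a translate of the Poisson kernel of $W$ (a point mass if $W=\{0\}$). It concentrates at the origin as $t\to0$, and $\nabla'P_t$ has total variation at most $C(\delta t)^{-1/2}$.

The jump at $T$ does not affect earlier times. Hence on $Q_T=(0,T)\times\R^d$,
$$
v_j=P_t*v_j^0+P*\nu_j+\nabla'P*R_j+w_j .
$$
By Young's inequality,
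\begin{equation}\label{L1}
\|v_j-v_j^0-w_j\|_{L^1(Q_T)}\le\int_0^T\|P_t*v_j^0-v_j^0\|_1\,dt+T\,|\nu_j|(Q_T)+O(T^{3/2})=o(T),
\end{equation}
because $Q_T$ decreases to the empty set as $T\to0$.

\smallskip
\noindent\emph{Step 3: Plancherel's theorem.}
Put $M_j=\delta q/|1+\ell_j+\delta q|$. We claim that
\begin{equation}\label{mult}
\sum_jm_jM_j^2\le\kappa_\delta+\delta .
\end{equation}
This is clear where $q=0$. Elsewhere $\ell_j(\zeta)=q\,\ell_j(\zeta^*)$, with
$$
\zeta^*=\Big(\frac{\tau+a_j\cdot(\xi''-\Pi\xi'')}{q},\ \frac{\xi'}{\sqrt q},\ \frac{\Pi\xi''}{q}\Big)\in\Sigma .
$$
The point $\zeta^*$ does not depend on $j$, since the differences of the $a_j$ lie in $W$. As $\operatorname{Re}\ell_j\ge0$, we have for $\la\in J_j$
$$
M_j^2\le\frac{\delta^2}{\delta^2+|\ell_j(\zeta^*)|^2}\le\frac{\delta^2}{\delta^2+|\ell(\la;\zeta^*)|^2}+\delta .
$$
The last step holds because $|\ell(\la;\zeta^*)-\ell_j(\zeta^*)|\le\delta^2$ and $s\mapsto\delta^2/(\delta^2+s^2)$ is $\delta^{-1}$-Lipschitz. Integration against $|\rho|$ gives \eqref{mult}.

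Since $G_j$ takes values in $W$, we have $\xi''\cdot\hat G_j=\Pi\xi''\cdot\hat G_j$. Therefore
$$
|\hat w_j|\le M_j|\hat v_j|+\delta^{-1}(|\hat G_j|+|\hat H_j|).
$$
By Cauchy--Schwarz and \eqref{mult}, $(\sum M_j|\hat v_j|)^2\le(\kappa_\delta+\delta)\sum|\hat v_j|^2/m_j$. Plancherel's theorem and \eqref{sizes} now yield
$$
\Big\|\sum_jw_j\Big\|_{L^1((0,T)\times V)}\le(T|V|)^{1/2}\Big\|\sum_jw_j\Big\|_{L^2}\le\big(\sqrt{\kappa_\delta+\delta}+2\delta\big)\,T|V| .
$$
The sum $\sum(v_j-v_j^0)$ differs from $\varphi\av{h-h_0}_\rho$ by at most $2\delta$. Use \eqref{L1}, let $T\to0$, and then let $\varphi\to1$ in $L^1(V)$. This gives
$$
D_V(\rho)\le\big(\sqrt{\kappa_\delta+\delta}+4\delta\big)|V| .
$$

Let $\eps>0$. By \eqref{kd}, for a.e.\ $y$ all small balls $V$ centred at $y$ satisfy $D_V(\rho)\le(\sqrt\kappa+\eps)|V|$. By Vitali's theorem, finitely many disjoint such balls cover $U$ up to measure $\eps$. Add the estimates, use \eqref{triv} on the remainder, and let $\eps\to0$.
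\end{proof}

\section{Traces in the homogeneous case}

We now let $F''=p(\la)$, while $F'$ and $b$ may still depend on all variables. We need one of two conditions.
\begin{itemize}
\item[(N)] For every $(\tau,\xi'')$, the boundary of $\{\la\in I:\tau+p(\la)\cdot\xi''=0\}$ has measure zero.
\item[(BV)] The variation of $h(t,x,\cdot)$ on $I$ is an essentially bounded function of $(t,x)$.
\end{itemize}
For example, analytic $p$ satisfy (N), and every bounded $h$ that is monotone in $\la$ satisfies (BV). Two elementary lemmas serve for the second case.

\begin{lemma}\label{bv}
Assume {\rm(BV)}. If every open subinterval of $I$ carries probability densities of arbitrarily small defect, then $D_U\equiv0$.
\end{lemma}

\begin{proof}
Cut an interval $J\subset I$ into $n$ equal parts, and take a probability density $\rho_i$ on each. Let $\sigma=\mathbf 1_J-\frac{|J|}n\sum\rho_i$. Then $|\av h_\sigma|$ is at most $|J|/n$ times the sum of the oscillations of $h(t,x,\cdot)$ on the parts, so $|\av h_\sigma|\le C/n$. The weak limit $\av{h_0}_\sigma$ obeys the same bound. Hence
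$$
D_U(\mathbf 1_J)\le|J|\max_iD_U(\rho_i)+2C|U|/n,
$$
which can be made arbitrarily small. Step functions are dense in $L^1(I)$.
\end{proof}

\begin{lemma}\label{gp}
Let $S(\la)$ be linear maps on an $n$-dimensional space $X$, depending continuously on $\la$ in an open interval $J$. Suppose that $Z(\zeta)=\{\la\in J:S(\la)\zeta=0\}$ has empty interior for every $\zeta\ne0$. Then for every $N\ge n$ there is a probability density $\rho$ on $J$ such that $\int_{Z(\zeta)}\rho\le n/N$ for all $\zeta\neq0$.
\end{lemma}

\begin{proof}
Choose distinct $\la_1,\dots,\la_N$ successively, so that $\ker S(\la_i)$ contains none of the nonzero spaces $\bigcap_{j\in A}\ker S(\la_j)$ with $A\subset\{1,\dots,i-1\}$. (The empty intersection is $X$.) To do so, pick a nonzero $\zeta$ in each of these spaces and avoid the finitely many nowhere dense sets $Z(\zeta)$.

By counting dimensions, any $n$ of the kernels have trivial intersection. Injectivity is an open condition, so this persists when the $\la_i$ range over small disjoint intervals $J_i$. Thus each $Z(\zeta)$, $\zeta\ne0$, meets fewer than $n$ of the $J_i$. Take $\rho=N^{-1}\sum\mathbf 1_{J_i}/|J_i|$.
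\end{proof}

\begin{theorem}\label{homog}
Let $F''=p(\la)$ and let $b$ be positive definite on the closed box. If {\rm(N)} or {\rm(BV)} holds, then $D_U\equiv0$.
\end{theorem}

\begin{proof}
Call an open interval $J\subset I$ \emph{good} if $D_U$ vanishes on $L^1(J)$, and put
$$
W_J=\operatorname{span}\{p(\la)-p(\la'):\la,\la'\in J\}.
$$
Suppose that some interval is not good, and choose such a $J$ with $\dim W_J$ minimal. Let $O$ be the union of the good subintervals of $J$. A weight with compact support in $O$ is a finite sum of weights on good intervals, so $D_U$ vanishes on $L^1(O)$ by \eqref{triv}.

We use Proposition \ref{key} on $J$, with $W=W_J$. For nonzero $\zeta\in\R\times\R^k\times W$, the zero set of $\ell(y,\cdot\,;\zeta)$ is
$$
Z(\zeta)=\{\la\in J:S(\la)\zeta=0\},\qquad S(\la)\zeta=(\tau+p(\la)\cdot\xi'',\ \xi').
$$
If it contains an open interval $J'$, then $\xi''\ne0$ and $\xi''\perp W_{J'}$. So $\dim W_{J'}<\dim W$, and $J'$ is good. Thus the interior of every $Z(\zeta)$ lies in $O$.

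Under (N), the sets $Z(\zeta)\setminus O$ are null. Proposition \ref{key} with $\kappa=0$ shows that $D_U$ vanishes on $L^1(J\setminus O)$ too.

Under (BV), we apply Lemma \ref{bv} on $J$. A subinterval which meets $O$ carries a density of zero defect. One which misses $O$ carries densities of arbitrarily small defect, by Lemma \ref{gp} and Proposition \ref{key}.

In both cases $J$ is good, a contradiction.
\end{proof}

\section{The heterogeneous case; the main theorem}

Let $\A=\pa_t+F\cdot\nabla+b:\nabla'^2$. A \emph{regular change of variables} is a $C^2$ diffeomorphism $\Phi=(\tilde t,\tilde x)$ between relatively open subsets of $[0,\infty)\times\R^d$, taking $t=0$ to $\tilde t=0$, such that on the box considered
\begin{equation}\label{reg}
\nabla'\tilde t=0,\qquad\nabla'\tilde x''=0,\qquad\A\tilde t=1 .
\end{equation}
By the chain rule, $\A(\phi\circ\Phi)=(\tilde\A\phi)\circ\Phi$, where $\tilde\A$ has the same form as $\A$, with
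$$
\tilde F\circ\Phi=\A\tilde x,\qquad\tilde b\circ\Phi=(D_{x'}\tilde x')\,b\,(D_{x'}\tilde x')^{\top}.
$$
By \eqref{reg} the matrix $D_{x'}\tilde x'$ is invertible, so $\tilde b$ is positive definite where $b$ is.

\begin{definition}\label{strong}
The coefficients are \emph{strongly traceable} at $(x^0,\la^0)$ if, on some box with $(x^0,\la^0)\in U\times I$, one of the following holds.
\begin{itemize}
\item[1)] For a.e.\ $y\in U$ and every $\zeta\neq0$, the set $\{\la\in I:\ell(y,\la;\zeta)=0\}$ is null.
\item[2)] After a regular change of variables, $\tilde F''=p(\la)$.
\end{itemize}
\end{definition}

This is Definition 8 of \cite{AM}, in the form given in Remarks 6 and 9 there. We have normalized the constant $\A\tilde t$ by rescaling $\tilde t$.

\begin{lemma}\label{change}
Let $\Phi$ be a regular change of variables near $(0,x^0)$. Then $\tilde h=(h/|\det D\Phi|)\circ\Phi^{-1}$ is a generalized solution for the coefficients $\tilde F,\tilde b$, and it satisfies {\rm(BV)} if $h$ does. If its defect vanishes near $\tilde x(0,x^0)$, then the defect of $h$ vanishes near $x^0$.
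\end{lemma}

\begin{proof}
We have $\iint\av{\tilde h\,\tilde\A\phi}_\rho=\iint\av{h\,\A(\phi\circ\Phi)}_\rho$ for test functions $\phi$, so admissible weights remain admissible. The claim about (BV) is clear.

Let the defect of $\tilde h$ vanish on a neighbourhood $\tilde U$ of $\tilde x(0,x^0)$. Take a ball $V\ni x^0$ such that $\Phi((0,T)\times V)\subset(0,CT)\times\tilde U$ for small $T$. Given $\rho$ and $\eps$, choose $\tilde g\in C_c(\R^d)$ within $\eps$ of $\av{\tilde h_0}_\rho$ in $L^1(\tilde U)$, and put $g=|\det D\Phi|\,\tilde g(\tilde x)$. Then
$$
\frac1T\int_0^T\!\!\int_V|\av h_\rho-g|\le\frac1T\int_0^{CT}\!\!\int_{\tilde U}|\av{\tilde h}_\rho-\tilde g|\le C\eps+o(1).
$$
By continuity we may replace $g$ by $g(0,\cdot)$ on the left. Weak lower semicontinuity then gives $\|\av{h_0}_\rho-g(0,\cdot)\|_{L^1(V)}\le C\eps$. Hence $D_V(\rho)\le2C\eps$ for every $\eps$.
\end{proof}

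We call $h$ a \emph{kinetic function} if, for some bounded $u(t,x)$, it equals $\sgn(u-\la)$ or $\frac12(\sgn(u-\la)+\sgn\la)$. The second normalization is that of \cite{AM}. The next theorem holds on any box, and hence on the whole half-space.

\begin{theorem}\label{main}
Let the coefficients be strongly traceable at a.e.\ $(x^0,\la^0)$. Let $h$ be a bounded weak solution of \eqref{eq}, or any generalized solution.
\begin{itemize}
\item[(i)] If the functions $p$ occurring in 2) satisfy {\rm(N)}, or if $h$ satisfies {\rm(BV)} locally, then $h$ has a mean trace.
\item[(ii)] If $h$ is a kinetic function, then it has an averaged trace. Moreover, $h(t)$ and $u(t)$ converge in $L^1_{\rm loc}$ as $t\to0$ outside a null set.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $(x^0,\la^0)$ be a point of traceability with $c(\la^0)>0$. It has a neighbourhood $V\times J$ such that $D_V$ vanishes on $L^1(J)$. In case 1) this is Proposition \ref{key} with $W=\R^{d-k}$ and $\kappa=0$. In case 2) it follows from Theorem \ref{homog} and Lemma \ref{change}.

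The union of these neighbourhoods is open and has full measure. So $U\times I$ can be filled, up to measure $\eps$, by finitely many disjoint cubes $V_i\times J_i$, each lying in one of them. For bounded $\rho$,
$$
D_U(\rho)\le\sum_iD_{V_i}(\rho\mathbf 1_{J_i})+2\eps\|h\|_\infty\|\rho\|_\infty=2\eps\|h\|_\infty\|\rho\|_\infty .
$$

(ii) Kinetic functions satisfy (BV). By Lemma \ref{wt} and (i), the function $g=\sgn(u-\la)$ has a weak trace $g_0$, which is also its mean trace. Let $|u|\le M$, so that $u=\frac12\int_{-M}^Mg\,d\la$. By \eqref{mean} there are times $E\ni t_n\to0$ such that $u(t_n)$ converges in $L^1(U)$ to some $u_0$. It follows that $g_0=\sgn(u_0-\la)$. Thus $|g|=|g_0|=1$ a.e., and weak convergence gives
$$
2\int_U|u(t)-u_0|\,dx=\int_U\int_{-M}^M|g(t)-g_0|\,d\la\,dx=\int_U\int_{-M}^M\big(1-g(t)g_0\big)\,d\la\,dx\to0
$$
as $E\ni t\to0$.
\end{proof}

\begin{remark}
A mean trace gives \eqref{full} with one set $E$ of density one at $0$. To see this, let $(\rho_n)$ be dense in $L^1(\R)$, and put
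$$
e(t)=\sum_n2^{-n}\min\Big\{1,\int_{|x|<n}|\av{h(t)-h_0}_{\rho_n}|\,dx\Big\},\qquad
\omega(T)=T+\sup_{s\le T}\frac1s\int_0^se .
$$
Then $\omega(T)\to0$. The set $E=\{t:e(t)\le\sqrt{\omega(2t)}\}$ works, since $|(s/2,s)\setminus E|\le s\sqrt{\omega(s)}$ by Chebyshev's inequality.
\end{remark}

The following definition contains Definition 12 of \cite{AM}.

\begin{definition}
The coefficients are \emph{weakly traceable} at $(x^0,\la^0)$ if, after a regular change of variables, the following holds on a box around that point. Some components of $\tilde F''$ (possibly none) vanish identically. For a.e.\ fixed value $z$ of the corresponding coordinates, the coefficients are strongly traceable almost everywhere with respect to the other coordinates.
\end{definition}

\begin{theorem}\label{weak}
Theorem \ref{main} remains true if the coefficients are weakly traceable almost everywhere.
\end{theorem}

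\begin{proof}
Only the first paragraph of the preceding proof has to be replaced. By Lemma \ref{change} we may work in the new coordinates $(y,z)\in Y\times Z$, in which \eqref{adm} contains no derivatives in $z$. Write $h^z$ for $h$ with $z$ fixed.

Let $\rho$ be admissible, and let $\mu_\rho^z$ be the distribution \eqref{adm} formed with $h^z$. For test functions $\phi(t,y)$ and $\psi(z)$, Fubini's theorem gives $\int\psi(z)\mu_\rho^z(\phi)\,dz=\int\phi\psi\,d\mu_\rho$. Hence $|\mu_\rho^z(\phi)|\le m(z)\|\phi\|_\infty$ for a.e.\ $z$, where $m$ is the density of the absolutely continuous part of the $z$-marginal of $|\mu_\rho|$. Let $\phi$ run through a countable $C^2$-dense set, and $\rho$ through a countable dense set of admissible weights on each rational interval. We find that $h^z$ is a generalized solution for a.e.\ $z$.

By dominated convergence in $z$, the weak trace of $h^z$ is $h_0^z$ for a.e.\ $z$. By Theorem \ref{main}(i), the defect of $h^z$ vanishes. Dominated convergence in $z$ then gives $D_{Y\times Z}\equiv0$.
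\end{proof}

\section{Nonlinear equations}

Consider the equation
\begin{equation}\label{nl}
\pa_tu+\Div_xf(t,x,u)=\nabla'^2:B(t,x,u),
\end{equation}
and put $F=\pa_\la f$, $b=\pa_\la B$. A bounded function $u$ is a \emph{quasi-solution} if, for a dense set of $r\in\R$, the distribution
\begin{align*}
\eta_r=\pa_t|u-r|&+\Div_x\big[\sgn(u-r)(f(t,x,u)-f(t,x,r))\big]\\
&-\nabla'^2:\big[\sgn(u-r)(B(t,x,u)-B(t,x,r))\big]
\end{align*}
is a measure of finite variation on bounded subsets of $(0,\infty)\times\R^d$. This includes the quasi-solutions of \cite{AM}, which must also satisfy an $L^2$ bound on derivatives.

\begin{theorem}\label{quasi}
Let $F$ and $b$ satisfy the assumptions of Section 1 and be weakly traceable almost everywhere. Then every quasi-solution $u$ of \eqref{nl} has a strong trace: for some $u_0\in L^\infty(\R^d)$, we have $u(t)\to u_0$ in $L^1_{\rm loc}(\R^d)$ as $t\to0$ outside a null set.
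\end{theorem}

\begin{proof}
Let $h=\sgn(u-\la)$. For any $C^1$ function $\Psi$ and $r<s$,
$$
\int_r^s\Psi'(\la)h\,d\la=\sgn(u-r)(\Psi(u)-\Psi(r))-\sgn(u-s)(\Psi(u)-\Psi(s)).
$$
So $\mu_\rho=\eta_r-\eta_s$ for $\rho=\mathbf 1_{(r,s)}$. Thus $h$ is a generalized solution, and Theorem \ref{weak} applies.
\end{proof}

Proposition \ref{key} needs only $b\ge0$, so it also covers diffusion whose directions of degeneracy depend on $\la$.

\begin{theorem}[Erceg and Mitrovi\'c \cite{EM}]\label{EMthm}
Let $f\in C^1(\R;\R^d)$ and $B\in C^1(\R;\R^{d\times d})$, with $\pa_\la B$ symmetric and nonnegative. Then every quasi-solution of $\pa_tu+\Div f(u)=\nabla^2:B(u)$ has a strong trace.
\end{theorem}

\begin{proof}
As above, $h=\sgn(u-\la)$ is a generalized solution. Let $U$ be a ball centred at the origin, and let $Y_J$ be the span of the ranges of $\pa_\la B(\la)$, $\la\in J$. In any given open interval choose a subinterval $J$ with $\dim Y_J$ minimal. Then $Y_{J'}=Y_J$ for all open intervals $J'\subset J$. Rotate the coordinates so that $Y_J=\R^k\times\{0\}$. On $J$ the diffusion matrix then reduces to a $k\times k$ block $b(\la)$. Put $p=F''$, and shrink $J$ so that also $W_{J'}=W_J$ for all $J'\subset J$.

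For $\zeta\in\R\times\R^k\times W_J$, the symbol vanishes exactly where
$$
S(\la)\zeta=(\tau+p(\la)\cdot\xi'',\ b(\la)\xi')
$$
does. If this happens on an interval, then $(\xi',0)\perp Y_J$ and $\xi''\perp W_J$, so $\zeta=0$. By Lemma \ref{gp} and Proposition \ref{key}, $J$ carries densities of arbitrarily small defect. Lemma \ref{bv} gives a mean trace, and we conclude as in Theorem \ref{main}(ii).
\end{proof}

\section{Counterexamples and the parabolic case}

In both examples $k<d$, $b$ is the identity, $F'=0$, and $h$ is independent of $x'$ and has bounded support in $\la$. So the additional hypotheses on $h$ in \cite{AM} hold. We define $\gamma=\int_{-\infty}^\la Lh\,d\la'$ and check that it is a bounded function. Adding a constant then even makes $\gamma$ nonnegative.

Fix $\theta\in C_c^\infty(\frac12,2)$ with $\theta=1$ on $[\frac34,\frac54]$. For $n\ge1$ put $t_n=4^{-n}$ and $\theta_n(t)=\theta(t/t_n)$. The functions $\theta_n$ have disjoint supports.

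\begin{example}[No averaged trace]\label{ex1}
We use the familiar phase mixing of free transport. Let $F=(0,\dots,0,\la)$. Condition 2) holds everywhere with $\Phi$ the identity, and (N) holds. If $d=k+1$, condition 1) holds as well. Take $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$, let $N_n=t_n^{-2}$, and put
$$
h=\sum_n\theta_n(t)\,\phi(\la)\cos\big(N_n(x_d-\la(t-t_n))\big).
$$
This function is bounded, and smooth for $t>0$. Each cosine is annihilated by $L$, so
$$
\gamma=\sum_n\theta_n'(t)\int_{-\infty}^\la\phi(\sigma)\cos\big(N_n(x_d-\sigma(t-t_n))\big)\,d\sigma .
$$
On the support of $\theta_n'$ we have $|t-t_n|\ge t_n/4$. One integration by parts bounds the integral there by $C/(N_nt_n)=Ct_n$. Since $|\theta_n'|\le C/t_n$, the function $\gamma$ is bounded.

Let $\rho=1$ on $(-1,1)$ and $K=[0,2\pi]^d$. Then
$$
\av{h(t_n)}_\rho=\cos(N_nx_d),\qquad\av{h(2t_n)}_\rho=0 .
$$
So the continuous function $t\mapsto\int_K|\av{h(t)}_\rho|\,dx$ equals $2|K|/\pi$ at $t_n$ and $0$ at $2t_n$. It has no limit at $0$ along any dense set of times. Hence \eqref{full} fails for every $h_0$ and every $E$ of full measure. This contradicts Theorems 4, 10 and 13 of \cite{AM}.
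\end{example}

\begin{example}[No mean trace without (N)]\label{ex2}
Let $F''=p(\la)$ be any continuous function violating (N), so that condition 2) holds with $\Phi$ the identity. For instance, one component of $p$ may be a smooth function vanishing exactly on a Cantor set of positive measure. There are a function $g(\la)=\tau+p(\la)\cdot\xi''$, with $\xi''\ne0$, and a compact set $\Lambda\subset(-M,M)$ of positive measure contained in the boundary of $\{g=0\}$.

Cut $(-M,M)$ into open intervals of length at most $t_n$. Each interval $J$ that meets $\Lambda$ contains a compact interval on which $g\ne0$. Spread the mass $|J\cap\Lambda|$ uniformly over it. This gives a function $\psi_n$ such that $\psi_n/g$ (taken as $0$ where $\psi_n=0$) is bounded and
$$
\Big|\int_{-\infty}^\la(\mathbf 1_\Lambda-\psi_n)\,d\la'\Big|\le t_n\quad\text{for all }\la .
$$
Choose $N_n\to\infty$ with $|\psi_n/g|\le N_nt_n^2$. With $s=\tau t+\xi''\cdot x''$, put
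$$
h=\sum_n\Big(\theta_n\mathbf 1_\Lambda\cos(N_ns)-\theta_n'\frac{\psi_n}{N_ng}\sin(N_ns)\Big).
$$
Since $(\pa_t+p\cdot\nabla'')s=g$ and $g=0$ on $\Lambda$,
$$
Lh=\sum_n\Big(\theta_n'\,(\mathbf 1_\Lambda-\psi_n)\cos(N_ns)-\theta_n''\frac{\psi_n}{N_ng}\sin(N_ns)\Big).
$$
Thus $h$ and $\gamma$ are bounded. For $\rho=1$ on $(-M,M)$,
$$
\av h_\rho=|\Lambda|\sum_n\theta_n(t)\cos(N_ns)+O(t).
$$
This tends weakly to zero as $t\to0$. But for $|t-t_n|\le t_n/4$ its norm in $L^1([0,1]^d)$ tends to $2|\Lambda|/\pi$. So \eqref{mean} fails along $T=2t_n$.

Together with Theorem \ref{homog}, this shows that for $F=(0,p(\la))$ and $b$ the identity, all bounded solutions have mean traces if and only if (N) holds.
\end{example}

\begin{remark}
The examples correspond to two steps in the proof of \cite[Theorem 4]{AM}. First, convergence of the rescaled averages in space-time is used at a fixed time. Second, an affine relation among the components of $p$ on a set of positive measure is taken to hold on an interval.
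\end{remark}

When every direction is diffusive, the original statement follows from the first step of Levi's parametrix method.

\begin{proposition}\label{parab}
Let $k=d$ and let $b$ be $C^1$ up to $t=0$. Then every bounded weak solution of \eqref{eq} has an averaged trace.
\end{proposition}

\begin{proof}
By Lemma \ref{wt} and separability, for $t$ outside one null set we have
$$
\iint\big(h(t)\psi(t)-h_0\psi(0)\big)\,dz\,d\la=\int_0^t\!\!\iint h\,\A\psi\,dz\,d\la\,ds-\int_{\{0<s<t\}}\pa_\la\psi\,d\gamma
$$
for all $\psi(s,z,\la)$ with compact support in $(z,\la)$ such that $\psi\in C^1$ and $\nabla_z^2\psi$ is continuous.

By density it suffices to treat $\rho\in C_c^1(\{c>0\})$. Let $\varphi\in C_c^\infty(\R^d)$ equal $1$ on $K$. For $x\in K$ and $t,\eps\in(0,1)$, let $\Gamma_r$ be the Gaussian density in $z$ with mean $x$ and covariance $2r\,b(t,x,\la)$. Take $\psi=\rho(\la)\varphi(z)\Gamma_r(z)$ with $r=t+\eps-s$. On the support of $\rho$,
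$$
\Gamma_r+|\pa_\la\Gamma_r|+r^{1/2}|\nabla\Gamma_r|+r|\nabla^2\Gamma_r|\le Cr^{-d/2}e^{-|x-z|^2/(Cr)} .
$$
Since $\pa_s\Gamma_r=-b(t,x,\la):\nabla^2\Gamma_r$, the second derivatives of $\Gamma_r$ enter $\A\psi$ with the factor $b(s,z,\la)-b(t,x,\la)=O(r+|x-z|)$. Hence $\int|\A\psi|\,dz\le Cr^{-1/2}$. Also $\int_K|\pa_\la\psi|\,dx\le C$. Therefore
$$
\int_K\Big|\iint\rho\varphi\big(\Gamma_\eps h(t)-\Gamma_{t+\eps}h_0\big)\,dz\,d\la\Big|\,dx
\le C\sqrt t+C|\gamma|\big((0,t)\times\supp\varphi\times\supp\rho\big).
$$
The kernels $\Gamma_r$ have unit mass and obey the Gaussian bound above, so they form an approximate identity in $L^1(K)$. Let $\eps\to0$ and then $t\to0$ to obtain \eqref{full}.
\end{proof}

\end{document}
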